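# A one-energy proof of Nakano's theorem on the shape of eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakano determined the limiting shape of a uniformly chosen eigenfunction of a one-dimensional Schrödinger operator whose random potential decays like $t^{-\alpha}$. His proof rests on the clock, Sine$_\beta$ and Poisson limit theorems for the eigenvalues, and on localization. We give a short proof for all $\alpha>0$ that uses none of these. All estimates on random solutions come from one exponential martingale at a fixed energy. Two deterministic lemmas then pass from fixed energies to eigenvalues.

## 1. Introduction

### The theorem

Let $M$ be a flat torus, and let $\langle\cdot\rangle$ denote the average over $M$. Let $X$ be Brownian motion on $M$, with generator $L=\frac12\Delta$ and any initial law. Let $F\in C^\infty(M)$ be real, with $\langle F\rangle=0$ and $F\not\equiv0$. (The last condition is implicit in [N].) Let $a\in C^1[0,\infty)$ be nonincreasing, with $t^\alpha a(t)\to1$ for some $\alpha>0$. Put
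$$V(t)=a(t)F(X_t),\qquad H_n=-\frac{d^2}{dt^2}+V\quad\text{on }[0,n],$$
with Dirichlet boundary conditions.

Fix a compact interval $J\subset(0,\infty)$ of positive length. Let $E_j$ be the eigenvalues of $H_n$ **in $J$**, and let $\psi_j$ be the real $L^2$-normalized eigenfunctions. The shape of $\psi_j$ is the probability measure
$$\mu_j(dt)\ \propto\ \bigl(\psi_j(nt)^2+E_j^{-1}\psi_j'(nt)^2\bigr)\,dt\quad\text{on }[0,1].$$
Given $X$, choose one of the indices $j$ uniformly and call it $\iota$. Define
$$N(E)=\frac{\sqrt E}{\pi},\qquad \tau(E)=\frac1{8E}\Bigl\langle\bigl|\nabla(L+2i\sqrt E)^{-1}F\bigr|^2\Bigr\rangle .$$
The function $\tau$ is continuous and positive. Let $E_J$, $U$, $\mathcal Z$ be independent, where $E_J$ has law $1_J\,dN/N(J)$, $U$ is uniform on $(0,1)$, and $\mathcal Z$ is a two-sided Brownian motion.

**Theorem 1** (Nakano [N, Theorem 1.1]). *As $n\to\infty$, $(E_\iota,\mu_\iota)$ converges in law to $(E_J,\mu)$, where the probability measure $\mu$ is given by*
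$$\begin{cases}\mu(dt)=dt,&\alpha>1/2,\\[2pt] \mu(dt)\propto\exp\Bigl(2\mathcal Z_{\tau(E_J)\log(t/U)}-2\tau(E_J)\,|\log(t/U)|\Bigr)dt,&\alpha=1/2,\\[2pt] \mu=\delta_U,&\alpha<1/2.\end{cases}$$

We use the weak topology for measures on $[0,1]$. This implies the statement for the vague topology on $(0,1)$ used in [N].

### Previous work

Rifkind and Virág [RV] proved the first theorem of this kind, for a discrete model with coupling constant $n^{-1/2}$. Their method has four steps:

1. Prove convergence of the local point process of eigenvalue–eigenvector pairs.
2. Compute the intensity of the limit.
3. Prove uniform integrability of the local eigenvalue counts.
4. Average over the reference energy.

Nakano's proof, the only proof of Theorem 1 that I know, carries out this program in each of the three regimes. It uses the solution asymptotics and localization results of Kotani and Ushiroya [KU], and the clock and Sine$_\beta$ limits of [KN1, N2], including a diffusion limit for the phases jointly in the energy. It also uses the Poisson limit of Kotani and Nakano [KN2], whose argument has to be repeated for subintervals.

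Han [H] applies the same program to other critical and supercritical discrete models. He notes that the subcritical statement is available only through [KN2, N]. Ducatez [D1, D2] gives short exact formulas for the law of an eigenvector. They concern discrete models with absolutely continuous site variables and do not cover the present model.

### What is new

The proof below uses no point process limit, no diffusion limit at several energies, no localization theorem and no uniform integrability of eigenvalue counts. Two arguments replace them.

* **For $\alpha<1/2$**, cut the box at a point. By convexity, bounds at two nearby energies control all energies in between (Lemma 4). An eigenfunction can therefore have mass on both sides of the cut only if it is unusually large at the cut, or if two nearly independent unlikely events occur. The Weyl law then forces the centre to be uniform.
* **For $\alpha\ge1/2$**, a solution that almost satisfies the boundary condition is close to an eigenfunction (Lemma 6). This gives a lower bound for the limit law. The lower bound has total mass one, so no upper bound is needed.

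Only textbook tools are used: the formulas of Itô, Feynman–Kac and Cameron–Martin, Doob's inequality, regular Sturm–Liouville theory, and basic weak convergence [B].

The hypothesis $a'(t)=O(t^{-\alpha-1})$, which [N] imposes for $\alpha<1/2$, is not needed. We also obtain the following quantitative bound, which is not in [N]. Put
$$m_j(x)=\min\Bigl(\int_0^x\psi_j^2,\ \int_x^n\psi_j^2\Bigr).$$

**Theorem 2.** *If $\alpha<1/2$ and $\epsilon>0$, then $\mathbb E\sum_j m_j(x)\le C_\epsilon\, n^{1/2+\alpha+\epsilon}$, uniformly in $x\in[0,n]$.*

The local limit theorem [N, Theorem 1.2] is bypassed, and we do not reprove it.

Several ingredients are borrowed. Lemma 2 is the perturbed test function method [PSV], applied to the Prüfer equations as in [KU]. Reading the energy derivative of the phase as a Cameron–Martin density is due to [RV]. Sampling a centre from $\psi_j^2$ appears in [D2]. Passing from fixed to variable energies by partial fractions and two independent boxes is familiar from multiscale analysis; see [C].

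**Conventions.** Put $K=\sqrt J$ and $k_j=\sqrt{E_j}$, so that $N(J)=|K|/\pi$. We take $n\ge2$. Constants $C$ are deterministic and do not depend on $n$, on position, or on the energy in $J$.

## 2. The Weyl law

Let $\nu_j(dt)=n\psi_j(nt)^2dt$, a probability measure on $[0,1]$.

**Lemma 1.** *For every path of $X$:*

(a) *$\sum_j\bigl(\psi_j(x)^2+\psi_j'(x)^2\bigr)\le C$ for all $x\in[0,n]$;*

(b) *$\frac1n\sum_j\delta_{E_j}\otimes\nu_j\to 1_J\,dN\otimes dt$ weakly on $J\times[0,1]$;*

(c) *$\mu_j(I)\le C\nu_j(I)$ for every interval $I\subset[0,1]$ of length at least $1/n$.*

*Proof.* Since $|\psi_j''|\le C|\psi_j|$, the Sobolev inequality gives
$$\sup_I\,(\psi_j^2+\psi_j'^2)\le C\int_I\psi_j^2\quad\text{for every unit interval }I\subset[0,n].\tag{1}$$
This proves (c), because $\int_0^n(\psi_j^2+\psi_j'^2/E_j)\ge1$.

Let $\omega$ be the Brownian bridge from $0$ to $0$ of duration $s$ associated with $d^2/dt^2$. The Feynman–Kac formula reads
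$$e^{-sH_n}(x,x)=(4\pi s)^{-1/2}\,\mathbb E_\omega\Bigl[e^{-\int_0^sV(x+\omega_v)dv};\ x+\omega\text{ stays in }(0,n)\Bigr].$$
Taking $s=1$ bounds $\sum_j\psi_j(x)^2$, and (1) gives (a).

For $x=nt$ with $0<t<1$, the right side tends to $(4\pi s)^{-1/2}=\int_0^\infty e^{-sE}dN(E)$, because $V$ is bounded and vanishes at infinity. By the continuity theorem for Laplace transforms, $\sum_j\psi_j(nt)^2\delta_{E_j}\to1_J\,dN$ weakly. Integrating in $t$, with domination from (a), gives (b). ∎

In particular, the number of eigenvalues in $J$, divided by $nN(J)$, is bounded and tends to $1$. Hence, for uniformly bounded random variables $G_j$,
$$\mathbb E\,G_\iota=\frac{\pi}{n|K|}\,\mathbb E\sum_jG_j+o(1).\tag{2}$$
The event that $J$ contains no eigenvalue has vanishing probability, and any convention may be used on it.

## 3. One martingale

Let $b(t)$ be either $a(t)$ or, on $[0,n]$, its reflection $a(n-t)$. Let $k\in K$ and $\tau=\tau(k^2)$. Let $u$ be a real solution of
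$$-u''+b(t)F(X_t)u=k^2u,$$
run forward from deterministic nonzero data at a deterministic time. Define Prüfer variables by
$$(u,u'/k)=e^{r}(\sin\theta,\cos\theta),\qquad\tilde\theta_t=\theta_t-kt.$$
They satisfy
$$r'=b\,\frac{F(X)}{2k}\sin2\theta,\qquad\tilde\theta'=b\,\frac{F(X)}{2k}(\cos2\theta-1).\tag{3}$$

**Lemma 2.** *For $z\in\mathbb C$ and $w\in\mathbb R$ there is a continuous martingale*
$$Y_t=\exp\Bigl(zr_t+iw\tilde\theta_t-c(z,w)\int_0^tb^2+\gamma_t\Bigr)$$
*whose correction term obeys the deterministic bound*
$$|\gamma_t-\gamma_s|\le C_{z,w}\Bigl(b(s)+b(t)+\int_s^tb^3\Bigr),\qquad s\le t.\tag{4}$$
*The constant $c(z,w)$ satisfies*
$$c(z,0)=\tau\,(z+z^2/2),\qquad\operatorname{Re}c(0,w)\le-\tau w^2/2.$$
*If $z$ is real and $w=0$, then $\gamma$ is real and $Y>0$.*

*Proof.* Work on $M\times(\mathbb R/\pi\mathbb Z)$, and let $\langle\cdot\rangle$ average over both variables. The operator $\mathcal G=L+k\partial_\theta$ acts on the Fourier mode $e^{2im\theta}$ as $L+2imk$. It is therefore invertible on mean-zero trigonometric polynomials in $\theta$ with coefficients in $C^\infty(M)$. Define
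$$v=\frac F{2k}(\cos2\theta-1),\qquad h_z=z\frac F{2k}\sin2\theta+iwv,\qquad f_1=-\mathcal G^{-1}h_z,$$
$$g=v\,\partial_\theta f_1+\tfrac12\nabla f_1\cdot\nabla f_1,\qquad c=\langle g\rangle,\qquad f_2=-\mathcal G^{-1}(g-c).$$
Here $\nabla$ is the gradient on $M$, and the dot product is bilinear. These functions and their derivatives are bounded uniformly in $k\in K$.

Put $f_t=(b(t)f_1+b(t)^2f_2)(X_t,\theta_t)$. By (3) and Itô's formula, the drift of $\exp(zr_t+iw\tilde\theta_t+f_t)$ equals this process times
$$b\,(h_z+\mathcal Gf_1)+b^2(g+\mathcal Gf_2)+R_t=c\,b^2+R_t,\qquad|R_t|\le C_{z,w}(b^3+|b'|).$$
Take $\gamma_t=f_t-\int^tR$. Then $Y$ is a local martingale that is bounded on bounded time intervals, so it is a martingale. Since $b$ is monotone, (4) holds.

It remains to compute $c$. Integration by parts gives
$$\langle v\,\partial_\theta f_1\rangle=\Bigl\langle f_1\frac Fk\sin2\theta\Bigr\rangle,\qquad\tfrac12\langle\nabla f_1\cdot\nabla f_1\rangle=-\langle f_1\mathcal Gf_1\rangle=\langle f_1h_z\rangle.$$
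Thus $c=-\langle h_{z+2}\,\mathcal G^{-1}h_z\rangle$, where
$$h_z=\frac{iF}{4k}\bigl[(w-z)e^{2i\theta}+(w+z)e^{-2i\theta}-2w\bigr].$$
Let $\sigma_m=-\langle F(L+2imk)^{-1}F\rangle$. Then $\sigma_0>0$, $\sigma_{-1}=\overline{\sigma_1}$, and
$$\operatorname{Re}\sigma_1=\tfrac12\bigl\langle|\nabla(L+2ik)^{-1}F|^2\bigr\rangle=4k^2\tau.$$
Pairing the three Fourier modes gives
$$\begin{aligned}c&=-\frac{(w+z+2)(w-z)\sigma_1+(w-z-2)(w+z)\overline{\sigma_1}+4w^2\sigma_0}{16k^2}\\&=\frac\tau2(z^2+2z-w^2)-\frac{w^2\sigma_0+iw\operatorname{Im}\sigma_1}{4k^2}.\qquad∎\end{aligned}$$

## 4. The case $\alpha<1/2$

For real $E$, let $u_E$ solve $-u''+Vu=Eu$ with $u(0)=0$ and $u'(0)=1$. Put
$$y_E(t)=(u_E(t),u_E'(t)),\qquad\ell_t(E)=\frac{\int_0^tu_E^2}{|y_E(t)|^2}.$$

**Lemma 3.** *For $0<p<1$, $E\in J$, $t\le n$ and $\Lambda>0$,*
$$\mathbb E\,\ell_t(E)^p\le C_p\,n^{2\alpha},\qquad\mathbb P\Bigl(\sup_{t\le n}\ell_t(E)>\Lambda\Bigr)\le C_p\,n\,\Lambda^{-p}.$$
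*The same bounds hold with $a(t)$ replaced by $a(n-t)$.*

*Proof.* Use Lemma 2 with $z=-2p$ and $w=0$. Then $c=-2\tau p(1-p)\le-2\kappa$, for some $\kappa>0$ independent of $E\in J$. In (4), we have $C_{z,0}\,b^3\le\kappa b^2$ outside a time interval of bounded length. Also $b\ge a(n)$ on $[0,n]$. Hence
$$e^{-2p(r_t-r_s)}\le C_p\,\frac{Y_t}{Y_s}\,e^{-\kappa a(n)^2(t-s)},\qquad0\le s\le t\le n.$$
Since $r'$ is bounded, $\ell_t\le C\sum_{s=0}^{\lfloor t\rfloor}e^{-2(r_t-r_s)}$. Subadditivity of the $p$-th power gives
$$\ell_t^p\le C_p\sum_{s=0}^{\lfloor t\rfloor}\frac{Y_t}{Y_s}\,e^{-\kappa a(n)^2(t-s)}\le C_p\sum_{s=0}^{\lfloor n\rfloor}\frac{Y_{t\vee s}}{Y_s}.$$
The first sum has mean at most $C_p\,a(n)^{-2}\le C_p\,n^{2\alpha}$. The second is a positive martingale in $t$ with mean at most $n+1$, so Doob's inequality applies. ∎

The next lemma is deterministic.

**Lemma 4.** *Let $E'<E''$ and $x>0$. Suppose that $\ell_t(E')$ and $\ell_t(E'')$ are at most $\frac1{2(E''-E')}$ for all $t\le x$. Then*
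$$\ell_x(E)\le\tfrac43\max\bigl(\ell_x(E'),\ell_x(E'')\bigr)\quad\text{for all }E\in[E',E''].$$

*Proof.* Write $y_E(t)=|y_E(t)|\,(\sin\phi_t(E),\cos\phi_t(E))$, with $\phi$ continuous and $\phi_0=0$. For any real $E$ and $\lambda$, Green's identity reads
$$|y_E(t)|\,|y_\lambda(t)|\,\sin\bigl(\phi_t(\lambda)-\phi_t(E)\bigr)=(\lambda-E)\int_0^tu_Eu_\lambda.\tag{5}$$
Letting $\lambda\to E$ gives $\partial_E\phi_t=\ell_t\ge0$. By (5), Cauchy–Schwarz and the hypothesis,
$$|\sin(\phi_t(E'')-\phi_t(E'))|\le(E''-E')\sqrt{\ell_t(E')\ell_t(E'')}\le\tfrac12\qquad(t\le x).$$
Continuity in $t$ and monotonicity in $E$ now give
$$0\le\phi_x(E)-\phi_x(E')\le\pi/6\qquad(E'\le E\le E'').$$

Consider the self-adjoint problem on $[0,x]$ with boundary conditions $u(0)=0$ and $(u(x),u'(x))\perp y_{E'}(x)$. Its eigenvalues $\lambda_i$ satisfy $\phi_x(\lambda_i)\equiv\phi_x(E')+\pi/2\pmod\pi$, so none lies in $[E',E'']$. Expand $u_E$ in the orthogonal basis $(u_{\lambda_i})$. Parseval's identity and (5) give
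$$\frac{\ell_x(E)}{\cos^2(\phi_x(E)-\phi_x(E'))}=\sum_i\frac1{\ell_x(\lambda_i)\,(E-\lambda_i)^2}.$$
The right side is convex on $[E',E'']$, so it is largest at an endpoint. The squared cosine lies in $[\frac34,1]$, and the claim follows. ∎

### Proof of Theorem 2

By Lemma 1(a), we may assume $1\le x\le n-1$. Put $\beta=\frac12-\alpha$, $x_+=x$ and $x_-=n-x$. Let $\ell^+=\ell$, and let $\ell^-$ be the same quantity for the reflected potential $V(n-\cdot)$. An eigenfunction satisfies both boundary conditions, so
$$m_j(x)=\bigl(\psi_j(x)^2+\psi_j'(x)^2\bigr)\min\bigl(\ell^+_{x_+}(E_j),\ \ell^-_{x_-}(E_j)\bigr).\tag{6}$$

Divide $J$ into $O(n^{1+\beta})$ closed intervals $I$ of length at most $c_0n^{-1-\beta}$. Let $A_I^\pm$ be the event that, for some endpoint $E$ of $I$,
$$\sup_{t\le x_\pm-1}\ell_t^\pm(E)>n^{1+\beta}\qquad\text{or}\qquad\ell^\pm_{x_\pm-1}(E)>n^{1-\beta}.$$
Since $V$ is bounded, $\ell^\pm_t\le C(1+\ell^\pm_s)$ for $s\le t\le s+1$. So if $c_0$ is a small enough constant, Lemma 4 shows that, outside $A_I^\pm$, we have $\ell^\pm_{x_\pm}\le Cn^{1-\beta}$ throughout $I$. By (6) and Lemma 1(a),
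$$\sum_jm_j(x)\le Cn^{1-\beta}+\sum_I1_{A_I^+}1_{A_I^-}\,\#\{j:E_j\in I\}.\tag{7}$$

Let $n_I^+$ and $n_I^-$ count the eigenvalues in $I$ of the Dirichlet problems on $[0,x]$ and $[x,n]$. A Dirichlet condition at $x$ has codimension one in the form domain, and $V$ is bounded. The min–max principle therefore gives
$$\#\{j:E_j\in I\}\le1+n_I^++n_I^-,\qquad\sum_In_I^\pm\le Cn.$$
So the last sum in (7) is at most
$$\sum_I\bigl(1_{A_I^+}1_{A_I^-}+n_I^+\,1_{A_I^-}+1_{A_I^+}\,n_I^-\bigr).\tag{8}$$

Each term in (8) is a product $fg$, where $f\ge0$ depends on $X|_{[0,s]}$ and $g\ge0$ depends on $X|_{[s+1,n]}$, with $s=x-1$ or $s=x$. Let $\bar{\mathbb P}$ be the law of stationary Brownian motion on $M$. The time-one heat kernel of $M$ is bounded, so the Markov property gives
$$\mathbb E[fg]\le C\,\mathbb Ef\ \bar{\mathbb E}g.$$

Under $\bar{\mathbb P}$, the process $X_{n-t}$ is again a Brownian motion. Thus Lemma 3 applies on both sides of the cut. For $p$ close enough to $1$ it gives
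$$\mathbb P(A_I^+)+\bar{\mathbb P}(A_I^-)\le C_p\bigl(n^{1-p(1+\beta)}+n^{1-2\beta-p(1-\beta)}\bigr)\le C_\epsilon\,n^{-\beta+\epsilon/2}.$$
The mean of (8) is therefore at most
$$C_\epsilon\bigl(n^{1+\beta}\,n^{-2\beta+\epsilon}+n\cdot n^{-\beta+\epsilon/2}\bigr)\le C_\epsilon\,n^{1-\beta+\epsilon}.$$
Since $1-\beta=\frac12+\alpha$, the theorem follows from (7). ∎

### Proof of Theorem 1 for $\alpha<1/2$

Sample a point $\xi$ from $\nu_\iota$. By Lemma 1(b) and (2), $(E_\iota,\xi)\to(E_J,U)$ in law. By Lemma 1(c),
$$\begin{aligned}\iint|t-t'|\,\mu_j(dt)\,\nu_j(dt')&=\int_0^1\bigl(\mu_j[0,s]\,\nu_j[s,1]+\nu_j[0,s]\,\mu_j[s,1]\bigr)ds\\&\le\frac2n+C\int_0^1m_j(ns)\,ds.\end{aligned}$$
Theorem 2 and (2) now give $\mathbb E\int|t-\xi|\,\mu_\iota(dt)\to0$. So the Wasserstein distance between $\mu_\iota$ and $\delta_\xi$ tends to $0$ in mean, and $(E_\iota,\mu_\iota)\to(E_J,\delta_U)$ in law. ∎

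## 5. The case $\alpha\ge1/2$

Put $\tau_*=\tau(k^2)$ if $\alpha=1/2$, and $\tau_*=0$ if $\alpha>1/2$. In both cases,
$$\tau(k^2)\int_{ns}^{nt}a^2\to\tau_*\log(t/s)\qquad(0<s\le t\le 1).$$
Let $r_t(k)$ and $\theta_t(k)$ be the Prüfer variables for $b=a$ with $\theta_0=0$. Then $k^2$ is an eigenvalue of $H_n$ exactly when $\theta_n(k)\in\pi\mathbb Z$. For $0<t\le1$, define
$$\rho_n^k(t)=r_{nt}(k)-r_n(k),\qquad\rho^k(t)=B_{s(t)}-s(t),\qquad s(t)=\tau_*\log(1/t),$$
where $B$ is a standard Brownian motion. Note that $\mu_j(dt)\propto\exp(2\rho_n^{k_j}(t))\,dt$.

Fix $\delta\in(0,\frac12)$, and regard these processes as elements of $C[\delta,1]$ with the supremum norm. Let $T_k(t,s)\in SL_2(\mathbb R)$ be the transfer matrix that carries $(u,u'/k)$ from time $s$ to time $t$. Put
$$S_n(k)=\sup_{s,t\in[\delta n,n]}\|T_k(t,s)\|.$$

**Lemma 5.**

(a) *For all $m\ge1$ and $\Lambda>0$, $\ \limsup_n\sup_{k\in K}\mathbb P(S_n(k)>\Lambda)\le C_{m,\delta}\,\Lambda^{-m}$.*

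(b) *Let $k$ be uniform on $K$ and $\Theta$ uniform on $\mathbb R/\pi\mathbb Z$, with $k,\Theta,X,B$ independent. Then*
$$\bigl(k,\ \rho_n^k,\ \theta_n(k)\bmod\pi\bigr)\to(k,\rho^k,\Theta)\quad\text{in law.}$$

*Proof.* Since $\int_0^\infty a^3<\infty$, the right side of (4) tends to $0$ as $s\to\infty$, uniformly in $t\ge s$. Apply Doob's inequality to the martingales of Lemma 2 with parameters $(\pm z,0)$, where $z\ge1$. For $\delta\le s<s'\le1$ this gives
$$\limsup_n\,\sup_k\,\mathbb P\Bigl(\sup_{s\le t\le s'}|r_{nt}-r_{ns}|>y\Bigr)\le2\exp\bigl(-zy+Cz^2\log(s'/s)\bigr),\tag{9}$$
with $C$ independent of $z$.

Apply (9) with $z=2m$ to the two columns of $T_k(\cdot,\delta n)$. This proves (a), because the determinant is one and hence $\|T_k(t,s)\|\le\|T_k(t,\delta n)\|\,\|T_k(s,\delta n)\|$.

For $s'=s+h$ and $z=h^{-1/2}$, the bound in (9) is at most $C_\delta e^{-y/\sqrt h}=o(h)$. Since $\rho_n^k(1)=0$, the processes $\rho_n^k$ are tight.

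To identify the limit, fix $k$ and take $z$ purely imaginary. Lemma 2 gives
$$\mathbb E\bigl[e^{z(r_t-r_s)+iw(\tilde\theta_t-\tilde\theta_s)}\,\big|\,X|_{[0,s]}\bigr]=\exp\Bigl(c(z,w)\int_s^ta^2\Bigr)+o(1)\tag{10}$$
as $s\to\infty$, uniformly in $t\ge s$ and in the path. Take $w=0$ and condition successively. The increments $r_{nt}-r_{ns}$ over disjoint intervals are then asymptotically independent Gaussians, with mean and variance both equal to $\tau_*\log(t/s)$. Hence $(k,\rho_n^k)\to(k,\rho^k)$ in law.

Now let $w\in2\mathbb Z\setminus\{0\}$. By (10), $\mathbb Ee^{iw\tilde\theta_t}$ converges as $t\to\infty$. Indeed, it is Cauchy if $\int_0^\infty a^2<\infty$, and otherwise it tends to $0$ because $\operatorname{Re}c(0,w)<0$. Successive conditioning in (10) then shows that
$$\chi_n(k)=\mathbb E\exp\Bigl(i\sum_l\zeta_l\,\rho_n^k(t_l)+iw\tilde\theta_n(k)\Bigr)$$
converges for each fixed $k$, for any finitely many $\zeta_l\in\mathbb R$ and $t_l\in[\delta,1]$. Dominated convergence and the Riemann–Lebesgue lemma give
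$$\int_Ke^{i\zeta k}e^{iwkn}\chi_n(k)\,dk\to0\qquad(\zeta\in\mathbb R).$$
Since $\theta_n=kn+\tilde\theta_n$, the phase is asymptotically uniform and independent of $(k,\rho_n^k)$. ∎

Put $W(\rho)=\int_\delta^1e^{2\rho(t)}dt$, and define $d_n(k)\in[0,\pi)$ by $\theta_n(k)+d_n(k)\in\pi\mathbb Z$. The next lemma is deterministic.

**Lemma 6.** *Fix $\epsilon\in(0,1)$. Let $\eta>0$ be small enough, and let $n\ge n_0(\delta,\epsilon,\eta)$. Suppose that $[k,k+\eta/n]\subset K$ and*
$$S_n(k)\le\eta^{-1/8},\qquad d_n(k)\le(1-\epsilon)\,\eta\,W(\rho_n^k).$$
*Then some $k_j\in[k,k+\eta/n]$ satisfies $\|\rho_n^{k_j}-\rho_n^k\|\le\epsilon$.*

*Proof.* Write $S=S_n(k)\ge1$, and let $q\in[k,k+\eta/n]$. The first-order systems defining $T_q$ and $T_k$ have coefficients that differ by at most $C\eta/n$. Let $D=\sup\|T_q(t,s)-T_k(t,s)\|$, the supremum being over $s,t\in[\delta n,n]$. Duhamel's formula gives $D\le C\eta S(S+D)$. For small $\eta$ it follows that $D\le2C\eta S^2\le S$. Consequently
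$$e^{\rho_n^q(t)}=\bigl|T_q(nt,n)(\sin\theta_n(q),\cos\theta_n(q))^{\mathsf T}\bigr|\in\Bigl[\frac1{2S},\,2S\Bigr]\qquad(\delta\le t\le1),\tag{11}$$
and therefore
$$\|\rho_n^q-\rho_n^k\|\le C\eta S^3+2S^2\,|\theta_n(q)-\theta_n(k)|.\tag{12}$$

Next, differentiate $\theta'=q-(V/q)\sin^2\theta$ with respect to $q$ and solve the resulting linear equation. With $u=e^r\sin\theta$, this gives
$$e^{2r_n}\,\partial_q\theta_n=\int_0^n\bigl(e^{2r}+Vu^2/q^2\bigr)dt.$$
The integrand equals $2u^2+(uu')'/q^2$, so its integral over $[0,\delta n]$ is at least $-Ce^{2r_{\delta n}}$. On $[\delta n,n]$ we have $|V|\le Ca(\delta n)\to0$. By (11) and $S\le\eta^{-1/8}$,
$$\frac1n\,\partial_q\theta_n\ge(1-o(1))\,W(\rho_n^q)-\frac{CS^2}n=(1-o(1))\,W(\rho_n^q).\tag{13}$$
Here $o(1)\to0$ as $n\to\infty$ with $\delta$ and $\eta$ fixed, uniformly in $k$, $q$ and the path. In particular, $\theta_n$ increases on $[k,k+\eta/n]$.

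We have $d_n(k)\le\eta S^2$. So as long as $\theta_n(q)-\theta_n(k)\le d_n(k)$, (12) gives
$$\|\rho_n^q-\rho_n^k\|\le C\eta S^4\le C\eta^{1/2}\le\epsilon/4,$$
and then (13) gives $\partial_q\theta_n\ge(1-\epsilon)\,nW(\rho_n^k)$. At this speed, $\theta_n(q)-\theta_n(k)$ reaches $d_n(k)$ at some $q\le k+\eta/n$. That $q$ is the required $k_j$. ∎

### Proof of Theorem 1 for $\alpha\ge1/2$

**Step 1: a lower bound.** Fix $\delta_0\in(0,\frac12)$ and a Lipschitz function $G:K\times C[\delta_0,1]\to[0,1]$. Take $\delta\le\delta_0$. A given $k_j$ lies in $[k,k+\eta/n]$ for a set of $k$ of measure $\eta/n$. So for small $\eta$ and large $n$, Lemma 6 gives
$$\begin{aligned}\frac\eta n\sum_jG(k_j,\rho_n^{k_j})\ \ge\ &\int_K\bigl(G(k,\rho_n^k)-C_G\,\epsilon\bigr)_+\,1\bigl\{0<d_n(k)<(1-\epsilon)\eta W(\rho_n^k)\bigr\}\,dk\\&-\bigl|\{k\in K:S_n(k)>\eta^{-1/8}\}\bigr|-\frac\eta n.\end{aligned}$$
The integrand is a bounded lower semicontinuous function of the triple in Lemma 5(b). Take expectations, divide by $\eta$, and apply Lemma 5 with $m=16$:
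$$\liminf_n\frac1n\mathbb E\sum_jG(k_j,\rho_n^{k_j})\ge\int_K\mathbb E\Bigl[\bigl(G(k,\rho^k)-C_G\,\epsilon\bigr)_+\min\Bigl(\frac1\eta,\frac{(1-\epsilon)W(\rho^k)}\pi\Bigr)\Bigr]dk-C_\delta\,\eta.$$
Let $\eta\to0$, then $\epsilon\to0$, then $\delta\to0$. Monotone convergence and (2) give
$$\liminf_n\mathbb E\,G(k_\iota,\rho_n^{k_\iota})\ \ge\ Q(G):=\frac1{|K|}\int_K\int_0^1\mathbb E\bigl[e^{2\rho^k(y)}G(k,\rho^k)\bigr]\,dy\,dk.\tag{14}$$

**Step 2: the lower bound is the limit.** Since $\mathbb Ee^{2B_s-2s}=1$, the measure $Q$ is a probability measure. Applying (14) to $1-G$ gives the matching upper bound. Thus $(k_\iota,\rho_n^{k_\iota})$ converges in law to $Q$ on $K\times C[\delta_0,1]$, for every $\delta_0$.

**Step 3: identification of $Q$.** Under $Q$, the variable $k$ is uniform on $K$, so $k^2$ has the law of $E_J$. The variable $y$ in (14) is an independent uniform variable, which we call $U$. Given $k$ and $U$, the law of $B$ is tilted by $e^{2B_{s(U)}-2s(U)}$. By the Cameron–Martin formula, $B_s=\tilde B_s+2\min(s,s(U))$ with $\tilde B$ a standard Brownian motion. Hence
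$$\rho^k(t)-\rho^k(U)=\tilde B_{s(t)}-\tilde B_{s(U)}-|s(t)-s(U)|.$$
Since $s(U)-s(t)=\tau_*\log(t/U)$, the conditional law of this process given $(k,U)$ is that of
$$\mathcal Z_{\tau_*\log(t/U)}-\tau_*\,|\log(t/U)|.$$
The integral $\int_0^1e^{2\rho^k}$ has mean one before tilting, so it is finite $Q$-almost surely. Thus, under $Q$, the probability measure proportional to $e^{2\rho^k(t)}dt$ is the measure $\mu$ of Theorem 1. When $\tau_*=0$, it is Lebesgue measure.

**Step 4: removing the cutoff.** By Step 2 and the continuous mapping theorem,
$$\bigl(E_\iota,\ \mu_\iota(\,\cdot\mid[\delta_0,1])\bigr)\to\bigl(E_J,\ \mu(\,\cdot\mid[\delta_0,1])\bigr)\quad\text{in law.}$$
Conditioning on $[\delta_0,1]$ changes $\mu_\iota$ by $\mu_\iota[0,\delta_0]$ in total variation. By Lemma 1(b), Lemma 1(c) and (2),
$$\limsup_n\mathbb E\,\mu_\iota[0,\delta_0]\le C\delta_0.$$
Also $\mu[0,\delta_0]\to0$ almost surely as $\delta_0\to0$. Letting $\delta_0\to0$ gives $(E_\iota,\mu_\iota)\to(E_J,\mu)$ in law. ∎
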